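\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\ZG}{\mathbb{Z}G}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two-sided homology of special monoids]{A short proof of the Gray--Steinberg theorem on the two-sided homology of special monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Special monoid, group of units, bi-$\FP_n$, Hochschild cohomological dimension, Fox derivative, one-relator monoid}

\begin{document}

\begin{abstract}
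Let $M$ be a finitely presented special monoid with group of units $G$. Gray and Steinberg proved that $M$ is of type bi-$\FP_n$ whenever $G$ is of type $\FP_n$, and that the Hochschild cohomological dimension of $M$ lies between $\cd(G)$ and $\max\{2,\cd(G)\}$. We give a short proof which assumes only Newman's lemma and basic homological algebra. Its main step is that the Fox derivatives of the invertible words generate a free bimodule of finite rank. The same argument gives the converse of the first assertion.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of monoid presentations has grown out of work on the word problem for one-relator monoids. An early success was Adjan's solution~\cite{Adjan} for the monoids $\langle A\mid r=1\rangle$, obtained by passing to the group of units. Makanin~\cite{Makanin} extended this reduction to the \emph{special} monoids $\langle A\mid w_1=1,\ldots,w_k=1\rangle$, and Zhang~\cite{Zhang} later recast the subject in the language of string rewriting.

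Rewriting is also the source of the homological questions in this area. By a theorem of Kobayashi~\cite{Kobayashi}, a monoid with a finite complete rewriting system has, for every $n$, the property bi-$\FP_n$ of Kobayashi and Otto~\cite{KO1}. Gray and Steinberg established the weaker properties left- and right-$\FP_n$ for special monoids whose group of units is of type $\FP_n$~\cite{GSDoc}, and for all one-relator monoids~\cite{GSSel}. They then obtained the following two-sided result.

\begin{theorema}[Gray and Steinberg~\cite{GS}]
Let $G$ be the group of units of the finitely presented monoid $M=\langle A\mid w_1=1,\ldots,w_k=1\rangle$.
\begin{enumerate}
\item[(i)] For $1\leq n\leq\infty$, the monoid $M$ is of type bi-$\FP_n$ whenever $G$ is of type $\FP_n$.
\item[(ii)] The Hochschild cohomological dimension $\dim M$ satisfies
\[\cd(G)\leq \dim M\leq\max\{2,\cd(G)\}.\]
\end{enumerate}
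\end{theorema}

Together with classical theorems of Adjan and Lyndon, this has the following consequence.

\begin{theoremb}[Gray and Steinberg~\cite{GS}]
Let $M=\langle A\mid r=1\rangle$ with $A$ finite. Then $M$ is of type bi-$\FP_\infty$. We have $\dim M=\infty$ if $r$ is a proper power, and $\dim M\leq 2$ otherwise.
\end{theoremb}

The proof of Theorem~A in~\cite{GS} is built around the submonoid $N=\{(x,y):xy=1\}$ of $M\times M^{op}$ and has four structural steps. A ping-pong argument shows that $N$ is a free product of $G$ and a free monoid of finite rank. Next, $M\times M$ is shown to be a free $N$-set. Collapsing the weak $N$-orbits is shown to turn the two-sided Cayley graph into a forest. Finally, the collapsed edges are shown to form a finitely generated free biset. These steps rest on the structure theory of~\cite{OZ,Zhang}. Results from~\cite{GSDoc} are then used for the homology of free products and for the lower bound in (ii).

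Our purpose is to show that all four steps, and the theory behind them, can be bypassed by working over $G$ itself. We prove that there is an exact sequence of bimodules
\begin{equation}\label{eq:main}
0\longrightarrow D\longrightarrow F\overset{d}{\longrightarrow}\ZM\otimes_{\ZG}\ZM\overset{\mu}{\longrightarrow}\ZM\longrightarrow 0
\end{equation}
in which $F$ and $D$ are free of finite rank. Here $F$ is the free bimodule on $A$, and $D$ is generated by the Fox derivatives of the invertible words. Exactness is formal, and the freeness of $D$ is seen by looking at the first term of a derivative. Since $G$ acts freely on $M$, Theorem~A can then be read off. No earlier result about special monoids is assumed in its proof.

Several ingredients are adapted from earlier work. Lemma~\ref{lem:local} is a form of Zhang's normal form theorem~\cite[Proposition~3.2]{Zhang}; its proof is short because we allow rewrite rules between arbitrary invertible words. Lemma~\ref{lem:product} isolates an argument that recurs in~\cite[Sections~4--6]{GS}, and Lemma~\ref{lem:free} is known from~\cite[Section~3]{GSDoc}. The closest predecessor of Theorem~\ref{thm:basis} is the result on collapsed edges~\cite[Theorem~6.1]{GS}, whose proof also compares edges by writing them with reduced words. The derivative is the two-sided version of that of Fox~\cite{Fox}. Lemma~\ref{lem:exact} is an instance of the standard description of the universal bimodule of derivations; see Bergman and Dicks~\cite{BD}. Derivations were applied to amalgams of monoids in~\cite{GSDoc}, following Dicks. What we add is the basis of $D$, and the observation that it suffices for Theorem~A.

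Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:words} contains three lemmas on reduced words. The basis of $D$ is found in Section~\ref{sec:basis}. Theorems~A and~B are proved in Section~\ref{sec:main}. In Section~\ref{sec:other} we use~\eqref{eq:main} once more to obtain the converse of Theorem~A(i).

\section{Preliminaries}\label{sec:prel}

\subsection*{Words and rewriting}
Let $M$ be a monoid generated by a finite alphabet $A$. For $u,v\in A^*$, the notation $u\equiv v$ means equality of words and $u=v$ means equality in $M$. Order $A^*$ first by length and then lexicographically. This \emph{shortlex order} is a well-order compatible with concatenation. Let $\ov w$ denote the least word equal in $M$ to a given word or element $w$, and call a word $w$ \emph{reduced} if $w\equiv\ov w$. Thus each element of $M$ has exactly one reduced representative, and subwords of reduced words are reduced.

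A rewriting system is \emph{locally confluent} if any two words obtained from the same word in one step can be rewritten to a common word. Newman's lemma~\cite{Newman} says that, if such a system admits no infinite sequence of steps, then each class of the congruence it generates contains exactly one word to which no rule applies.

\subsection*{Homological algebra}
A module is of \emph{type $\FP_n$} if it has a projective resolution whose terms of degree at most $n$ are finitely generated. We write $\pd$ for projective dimension, and identify $\ZM$-bimodules with left modules over
\[\Lambda=\Z[M\times M^{op}].\]
The monoid $M$ is of \emph{type bi-$\FP_n$} if the $\Lambda$-module $\ZM$ is of type $\FP_n$, and $\dim M=\pd_\Lambda\ZM$. A group $G$ is of type $\FP_n$ if the trivial $\ZG$-module $\Z$ is, and $\cd(G)=\pd_{\ZG}\Z$. The first part of the next lemma is contained in~\cite[Proposition~1.4]{Bieri}, and the second follows from the long exact sequence for $\operatorname{Ext}$.

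\begin{lemma}\label{lem:hom}
Let $0\to U\to V\to W\to 0$ be an exact sequence of modules.
\begin{enumerate}
\item[(a)] If $U$ is of type $\FP_\infty$, then $V$ is of type $\FP_n$ if and only if $W$ is.
\item[(b)] $\pd W\leq\max\{1+\pd U,\ \pd V\}$.
\end{enumerate}
\end{lemma}

\section{Reduced words in special monoids}\label{sec:words}

From now on $M=\langle A\mid w_1=1,\ldots,w_k=1\rangle$ with $A$ finite, and $G$ is its group of units. A word is called (left, right) \emph{invertible} if it represents a (left, right) invertible element of $M$. Prefixes of right invertible words are right invertible, and suffixes of left invertible words are left invertible. Also, if two of $x$, $y$, $xy$ are invertible, then so is the third. It follows that
\begin{equation}\label{eq:overlap}
\text{if $xy$ and $yz$ are invertible, then so are $y$, $x$, $z$ and $xyz$.}
\end{equation}

A nonempty invertible word is \emph{indecomposable} if it is not a product of two nonempty invertible words. No nonempty proper prefix or suffix of such a word is invertible. Every invertible word factors uniquely into indecomposable ones.

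\begin{lemma}\label{lem:local}
A word which is not reduced has an invertible subword which is not reduced.
\end{lemma}

\begin{proof}
Consider the rules $u\to\ov u$, where $u$ is invertible and not reduced. They hold in $M$ and include $w_i\to 1$ for each nonempty $w_i$, so they present $M$. Each step decreases a word in the shortlex order.

Suppose that two rules apply to the same word. If their left-hand sides occupy disjoint positions, the two steps commute. Otherwise the two occurrences together cover a subword $t$, which is either one of them or is invertible by~\eqref{eq:overlap}. In both cases $t$ is invertible. Each step replaces $t$ by a word $t'$ equal to it in $M$, and then either $t'\equiv\ov t$ or $t'\to\ov t$ is a rule. So the system is locally confluent.

By Newman's lemma, each element of $M$ has just one representative to which no rule applies. This must be its least representative. Hence some rule applies to every word that is not reduced.
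\end{proof}

\begin{lemma}\label{lem:product}
Let $x$ and $y$ be reduced words such that $x$ is left invertible or $y$ is right invertible. If $xy$ is not reduced, then $x$ has a nonempty invertible suffix and $y$ has a nonempty invertible prefix.
\end{lemma}

\begin{proof}
The invertible subword of $xy$ given by Lemma~\ref{lem:local} lies in neither $x$ nor $y$. So it has the form $x'y'$, with $x'$ a nonempty suffix of $x$ and $y'$ a nonempty prefix of $y$. Then $x'$ is right invertible and $y'$ is left invertible. The hypothesis makes one of them invertible, and hence both.
\end{proof}

We embed $G$ in $M\times M^{op}$ by $g\mapsto(g,g^{-1})$, so that $\ZG$ is a subring of $\Lambda$.

\begin{lemma}\label{lem:free}
The group $G$ acts freely on $M$ by right multiplication. Consequently $\Lambda$ is free both as a right and as a left $\ZG$-module.
\end{lemma}

\begin{proof}
Let $x$ be the least word representing an element of a given orbit. It is reduced. It has no nonempty invertible suffix, because deleting such a suffix does not change the orbit. By Lemma~\ref{lem:product}, the word $x\ov g$ is reduced for every $g\in G$. So $xg=x$ implies $x\ov g\equiv x$, that is, $g=1$. Thus every orbit is free.

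Right and left multiplication by $(g,g^{-1})$ send $(x,y)$ to $(xg,g^{-1}y)$ and $(gx,yg^{-1})$, respectively. Hence both actions of $G$ on $M\times M^{op}$ are free.
\end{proof}

\section{Proving that $D$ is a free bimodule of finite rank}\label{sec:basis}

Let $F$ be the free $\ZM$-bimodule on symbols $[a]$ with $a\in A$. As an abelian group it is free on the elements $x[a]y$ with $x,y\in M$ and $a\in A$. The \emph{derivative} of a word is defined by
\[
\partial(a_1\cdots a_m)=\sum_{i=1}^m a_1\cdots a_{i-1}[a_i]a_{i+1}\cdots a_m\in F,
\]
the empty word having derivative $0$. It satisfies the product rule
\[\partial(uv)=(\partial u)v+u(\partial v),\]
and therefore
\begin{equation}\label{eq:replace}
\partial(xuy)-\partial(xvy)=x(\partial u-\partial v)y\qquad\text{if $u=v$ in $M$.}
\end{equation}
Let $D$ be the sub-bimodule of $F$ generated by the derivatives of all invertible words, and let $K\subseteq D$ be the one generated by $\partial w_1,\ldots,\partial w_k$. By~\eqref{eq:replace}, inserting or deleting some $w_i$ changes the derivative of a word by an element of $K$. Hence
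\begin{equation}\label{eq:K}
\partial u-\partial v\in K\qquad\text{if $u=v$ in $M$.}
\end{equation}

\begin{theorem}\label{thm:basis}
Let $B$ be the set of indecomposable invertible words all of whose proper subwords are reduced. Then $D$ is a free bimodule with basis $(\partial b)_{b\in B}$, and $B$ is finite.
\end{theorem}

\begin{proof}
\emph{Generation.} We show by induction on the shortlex order that, for each invertible word $u$, the element $\partial u$ lies in the sub-bimodule generated by the $\partial b$. This is clear if $u$ is empty or belongs to $B$. If $u$ is a product of two nonempty invertible words, it follows from the product rule. In the remaining case some proper subword of $u$ is not reduced. By Lemma~\ref{lem:local} we can write $u\equiv xvy$, where $v$ is invertible, not reduced, and shorter than $u$. By~\eqref{eq:replace},
\[\partial u=\partial(x\ov vy)+x(\partial v-\partial\ov v)y,\]
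and the words $x\ov vy$, $v$ and $\ov v$ are all invertible and precede $u$.

\emph{Independence.} We must show that a nonempty finite sum
\[\sigma=\sum_j c_j\,x_j(\partial b_j)y_j\]
is nonzero if the $c_j$ are nonzero integers and the $(x_j,b_j,y_j)$ are distinct triples with $b_j\in B$ and $x_j,y_j$ reduced words. The element $x_j(\partial b_j)y_j$ is the sum of the terms $x_jp[a]qy_j$, one for each factorisation $b_j\equiv paq$ with $a\in A$. Here $p$ is reduced and right invertible and has no nonempty invertible prefix, so $x_jp$ is reduced by Lemma~\ref{lem:product}. Dually, $qy_j$ is reduced. Thus two of these terms are equal in $F$ only if they agree letter by letter.

Number the triples so that $x_1$ has minimal length, and write $b_1\equiv az$ with $a\in A$. Suppose that the term $x_1[a]zy_1$ equals $x_jp[a]qy_j$, where $b_j\equiv paq$. Then $x_1\equiv x_jp$ and $zy_1\equiv qy_j$. By minimality $p$ is empty, so $x_1\equiv x_j$ and $b_1y_1\equiv b_jy_j$. One of the indecomposable words $b_1,b_j$ is then a prefix of the other, so they coincide, and $j=1$. Hence the coefficient of $x_1[a]zy_1$ in $\sigma$ is $c_1\neq0$.

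\emph{Finiteness.} The $k$ generators of $K$ involve only finitely many basis elements of $D$. So it is enough to show that each $\partial b$ has a nonzero coefficient in some element of $K$. The indecomposable factors of the reduced word for $b^{-1}$ are reduced, and so belong to $B$. Thus $b_1\cdots b_m=1$ in $M$ for some $b_1,\ldots,b_m\in B$ with $b_1\equiv b$. By~\eqref{eq:K}, the bimodule $K$ contains
\[\partial(b_1\cdots b_m)=\sum_{j=1}^m b_1\cdots b_{j-1}(\partial b_j)b_{j+1}\cdots b_m.\]
The coefficient of $\partial b$ here is a nonempty sum of elements of $M\times M^{op}$, which is nonzero in $\Lambda$.
\end{proof}

\begin{remark}
The condition on proper subwords cannot be dropped. The presentation $\langle a,c,e\mid e=1,\ aec=1\rangle$ defines the bicyclic monoid. All the words $ae^jc$ are indecomposable, and $\partial(aec)=\partial(ac)+a(\partial e)c$. In this example $B=\{e,ac\}$.
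\end{remark}

\section{Two-sided finiteness and dimension of special monoids}\label{sec:main}

Put $P=\ZM\otimes_{\ZG}\ZM$, and define bimodule homomorphisms $d\colon F\to P$ and $\mu\colon P\to\ZM$ by $d[a]=a\otimes1-1\otimes a$ and $\mu(x\otimes y)=xy$.

\begin{lemma}\label{lem:exact}
The sequence~\eqref{eq:main} is exact.
\end{lemma}

\begin{proof}
Clearly $\mu$ is onto and $\mu d=0$. For every word $x$, the sum $d(\partial x)$ telescopes to $x\otimes1-1\otimes x$. This vanishes when $x$ is invertible, so $D\subseteq\ker d$. It also gives $x\otimes y-1\otimes xy=d((\partial x)y)$. Hence $z-1\otimes\mu(z)\in d(F)$ for all $z\in P$, and so $\ker\mu=d(F)$.

It remains to prove that $\ker d\subseteq D$. Define an additive map $s\colon P\to F/D$ by
\[s(x\otimes y)=(\partial x)y+D.\]
By~\eqref{eq:K}, the right-hand side does not depend on the word chosen for $x$. It respects the relations $xu\otimes y=x\otimes uy$ for invertible $u$, because $(\partial(xu))y-(\partial x)uy=x(\partial u)y\in D$. So $s$ is well defined. Now
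\[sd(x[a]y)=(\partial(xa))y-(\partial x)ay+D=x[a]y+D.\]
Thus $sd$ is the quotient map $F\to F/D$, and $\ker d\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:exact} there is an exact sequence
\[0\longrightarrow F/D\longrightarrow P\longrightarrow\ZM\longrightarrow0.\]
By Theorem~\ref{thm:basis}, the bimodule $F/D$ is of type $\FP_\infty$ and $\pd_\Lambda(F/D)\leq1$.

We have $P\cong\Lambda\otimes_{\ZG}\Z$, since both are obtained from $\Lambda$ by identifying $(x,y)$ with $(xg,g^{-1}y)$ for all $g\in G$. The functor $\Lambda\otimes_{\ZG}-$ is exact by Lemma~\ref{lem:free}, and it preserves projectivity and finite generation. Applying it to projective resolutions of $\Z$, we see that $P$ is of type $\FP_n$ if $G$ is, and that $\pd_\Lambda P\leq\cd(G)$. Lemma~\ref{lem:hom} now gives (i) and the upper bound in (ii).

For the lower bound, recall that $\Lambda$ is also free as a left $\ZG$-module. A projective $\Lambda$-resolution of $\ZM$ is therefore a projective $\ZG$-resolution of $\ZM$, on which $G$ acts by conjugation. Conjugation preserves $\{1\}$ and $M\setminus\{1\}$, so the trivial module $\Z$ is a direct summand of this $\ZG$-module. Hence $\cd(G)\leq\pd_{\ZG}\ZM\leq\dim M$.
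\end{proof}

\subsection{Applying the theorem to a single relator}
As in~\cite{GS}, Theorem~B is deduced from two classical results. Let $M=\langle A\mid r=1\rangle$, factor $r$ into indecomposable invertible words, and take an alphabet $X$ with one letter for each distinct factor. Let $\hat r\in X^*$ be obtained by replacing each factor by its letter. Adjan's theorem (\cite{Adjan}; see~\cite[Theorem~1.1]{GR} for this formulation) says that $G$ has the group presentation $\langle X\mid\hat r=1\rangle$.

By Lyndon's theorem~\cite{Lyndon}, a finitely generated one-relator group is of type $\FP_\infty$, and has cohomological dimension at most $2$ if its relator is not a proper power in the free group. If the relator is a nontrivial proper power, then the group has torsion~\cite[Theorem~IV.5.2]{LS}, and so its cohomological dimension is infinite.

\begin{proof}[Proof of Theorem B]
If $r$ is the empty word, which we do not count as a proper power, then $G$ is trivial and Theorem~A applies. Otherwise, by Theorem~A and the results just quoted, we need only check that $r$ is a proper power exactly when $\hat r$ is one in the free group. If $r\equiv t^m$ with $m\geq2$, then $t$ is invertible, and uniqueness of factorisation shows that $\hat r$ is an $m$th power. Conversely, the positive word $\hat r$ is cyclically reduced. So if it is an $m$th power in the free group, then it is one in $X^*$, and hence $r$ is one in $A^*$.
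\end{proof}

\section{Other finiteness properties}\label{sec:other}

We finish with a further consequence of~\eqref{eq:main}. Recall that $M$ is of type \emph{left-$\FP_n$} if the trivial left $\ZM$-module $\Z$ is of type $\FP_n$. The property \emph{right-$\FP_n$} is defined dually.

\begin{theorem}
Let $M$ be a finitely presented special monoid with group of units $G$, and let $1\leq n\leq\infty$. Each of the properties bi-$\FP_n$, left-$\FP_n$ and right-$\FP_n$ holds for $M$ if and only if $G$ is of type $\FP_n$.
\end{theorem}

\begin{proof}
For any monoid, bi-$\FP_n$ implies left- and right-$\FP_n$~\cite[Proposition~4.2]{KO2}. By Theorem~A and symmetry, it suffices to assume that $M$ is of type left-$\FP_n$ and to prove that $G$ is of type $\FP_n$.

By Lemma~\ref{lem:free}, $\ZM$ is a free right $\ZG$-module. So every term of~\eqref{eq:main} is a free right $\ZM$-module, and applying $-\otimes_{\ZM}\Z$ gives an exact sequence
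\[0\longrightarrow(\ZM)^B\longrightarrow(\ZM)^A\longrightarrow\ZM\otimes_{\ZG}\Z\longrightarrow\Z\longrightarrow0.\]
By Lemma~\ref{lem:hom}(a), the module $\ZM\otimes_{\ZG}\Z$ is of type $\FP_n$.

Suppose that $0\to L\to Q_j\to\cdots\to Q_0\to\Z\to0$ is exact, where $j<n$ and the $Q_i$ are finitely generated free $\ZG$-modules. It remains exact after applying $\ZM\otimes_{\ZG}-$, so $\ZM\otimes_{\ZG}L$ is finitely generated by Schanuel's lemma; see~\cite[Proposition~VIII.4.3]{Brown}. Hence $\ZM\otimes_{\ZG}(L/L')=0$ for some finitely generated submodule $L'$ of $L$. As $\ZM$ is a nonzero free right $\ZG$-module, $L=L'$. The partial resolution can therefore be extended by a finitely generated free module $Q_{j+1}$. Starting from $Q_0=\ZG$, we conclude by induction that $G$ is of type $\FP_n$.
\end{proof}

\end{document}
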